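# Sharp growth rates for the Lagrangian flow of a two-dimensional perfect fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Said proved that, for planar Euler flows of finite smoothness $s$, a norm measuring about $s$ derivatives of the deformation $D\Phi_t$ grows at least like $t^{1/3}$. We prove the optimal rate $t^{1+s}$, for every $s\ge0$, for all solutions, smooth or not, whose maximal speed does not tend to zero in time average. For compactly supported vorticities of one sign the bound holds at all times. With no assumption on the evolution, we raise Said's exponent to $1/2$, and we prove the optimal linear growth of $\|D\Phi_t-I\|_{L^1}$ for all compactly supported vorticities of finite energy. The main tools are two sharp inequalities for the rotation angle of an area-preserving map.

## 1. Introduction

We consider
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \Delta\psi=\omega,\qquad \partial_t\Phi_t=u(t,\Phi_t),\quad \Phi_0=\mathrm{id}.$$
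Call $\omega_0\neq0$ *admissible* if $\omega_0\in H^{s_0}(\mathbb R^2)$ for some $s_0>1$, and either $u_0\in L^2$ or $\omega_0\in L^1$.

We use the following classical facts [BCD, MB]. The solution is global, $\Phi_t$ is an area-preserving $C^1$ diffeomorphism, and $\omega(t)\circ\Phi_t=\omega_0$. If $\omega_0\in H^\sigma$ with $\sigma>1$, then $D\Phi-I\in C^1(\mathbb R;H^\sigma)$. Conservation of the $L^p$ norms of $\omega$, and of the energy when it is finite, bounds $\|u\|_3$ and $\|Du\|_4$. So $u$ is bounded in $L^3\cap C^{1/2}$ uniformly in time.

Said's norm is
$$\|F\|_{\omega_0}=\sup_{\epsilon>0}\frac{dr_F(\epsilon)}{dr_{\omega_0}(\epsilon)},\qquad dr_F(\epsilon)=\|\hat F\|_{L^2(|\xi|\ge1/\epsilon)}.$$
If $\omega_0\in B^s_{2,\infty}$, for instance if $\omega_0\in H^s$, it dominates the $B^s_{2,\infty}$ norm.

### Previous results

* Said [S], quantifying a construction of Shnirelman [Sh], proved that $\|D\Phi_t-I\|_{\omega_0}$ grows at least like $t^{1/3}$ along a sequence of times. He assumes a doubling condition on $dr_{\omega_0}$, which forces $\omega_0$ to have finite smoothness.
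* Alazard and Said [AS] proved that $\sup_t\|D\Phi_t\|_\infty=\infty$ for every nonzero $\omega_0\in H^s$, $s>1$, of zero integral. This holds on $\mathbb T^2$, and on $\mathbb R^2$ if $\omega_0$ has compact support. The statement carries no rate. On the plane they use an identity of Shankar [Sk]. On the torus they discovered that the vorticity-weighted rotation angle of $D\Phi_t$ is monotone in time. We use both identities.
* Drivas, Elgindi and Jeong [DEJ] proved linear growth of $\|D\Phi_t\|_{L^1}$ for flows that stay close, on an annular region, to a steady flow with differential rotation.

### New results

On a disc $B$, the norm of $B^s_{1,\infty}(B)$ is the infimum of the norms of all extensions. It is dominated by the norms of $H^s(B)$, $B^s_{2,\infty}(B)$ and $C^s(B)$, so a lower bound for it applies to all of these. Infinite norms are allowed. Constants in Theorems 1–4 depend on $\omega_0$.

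**Theorem 1 (optimal rates).** *Let $\omega_0$ be admissible and $\delta>0$. There are a disc $B$ and constants $c,c_s>0$ such that, at every time $t>0$ with*
$$\frac1t\int_0^t\|u(\tau)\|_\infty\,d\tau\ge\delta,\tag{1}$$
*we have*
$$\|D\Phi_t\|_{L^1(B)}\ge ct,\qquad \|D\Phi_t\|_{B^s_{1,\infty}(B)}\ge c_s\,t^{1+s}\quad\text{for all }s>0.\tag{2}$$
*In particular, if $\omega_0\in B^s_{2,\infty}$, then $\|D\Phi_t-I\|_{\omega_0}\ge c't^{1+s}-C$ at these times. Moreover:*

*(a) Condition (1) holds for some $\delta>0$ and all $t>0$ if $\omega_0$ has compact support and either has one sign, or is odd in $x_2$ and has one sign in $\{x_2>0\}$.*

*(b) None of these exponents can be increased.*

*(c) For every admissible $\omega_0$, $\sup_{t\ge0}\|D\Phi_t\|_\infty=\infty$.*

Thus every admissible solution reaches the rates (2) along a sequence of times, unless the time average of $\|u\|_\infty$ tends to zero. I know no solution that decays in this way, but I cannot exclude one. So the exponent $1+s$ is not proved for all sign-changing data. The next three theorems need no assumption on the evolution.

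**Theorem 2 (all data of finite smoothness).** *Let $\omega_0$ be admissible and $\omega_0\notin\bigcap_sH^s$. Then*
$$\int_1^\infty\|D\Phi_t-I\|_{\omega_0}^{-2}\,dt<\infty .$$
*In particular $\limsup_{t\to\infty}(t\log t)^{-1/2}\|D\Phi_t-I\|_{\omega_0}=\infty$.*

This improves the exponent of [S] and removes the doubling condition.

**Theorem 3 (all planar data of [AS]).** *Let $\omega_0$ be admissible, with compact support and zero integral. For all large $t$,*
$$\|D\Phi_t-I\|_{L^1(\mathbb R^2)}\ge ct,\qquad \|D\Phi_t\|_\infty\ge c\sqrt t .$$
*The first rate is optimal.*

**Theorem 4 (the torus).** *Let $0\ne\omega_0\in H^{s_0}(\mathbb T^2)$, $s_0>1$, with $\omega_0$ and $u_0$ of zero mean.*

*(a) We always have $\limsup_{t\to\infty}t^{-1/3}\|D\Phi_t\|_{L^1}>0$.*

*(b) If $\omega_0$ is odd in $x_2$, then $\|D\Phi_t\|_\infty\ge ct$ for all $t>0$.*

*(c) If $\omega_0$ is odd in each variable, then (2) holds for all $t>0$.*

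I do not claim that the exponents $1/2$ and $1/3$ in Theorems 2–4 are optimal.

The main new ingredient concerns a single map. Identify $\mathbb R^2$ with $\mathbb C$. For an orientation-preserving local diffeomorphism $f$, write
$$|Df|=|f_z|+|f_{\bar z}|,\qquad \mu_f=f_{\bar z}/f_z,\qquad K_f=\frac{|Df|^2}{\det Df}=\frac{1+|\mu_f|}{1-|\mu_f|}.$$
The argument of $f_z$ is the rotation angle in the polar decomposition of $Df$. We write $\beta_B$ for the mean of a function $\beta$ over $B$.

**Theorem 5.** *Let $f$ be a $C^1$ diffeomorphism of $\mathbb C$ with $\det Df=1$, and let $\beta$ be a continuous branch of $\arg f_z$. For a disc $B$, put $N=\int_B|\beta-\beta_B|$. Then*
$$\text{(a)}\quad N\le C\int_{4B}|Df|,\qquad\qquad\text{(b)}\quad N^{1+s}\le C_{s,B}\,\|Df\|_{B^s_{1,\infty}(4B)}\quad(s>0),$$
*where $C$ is an absolute constant.*

The difficulty is that $\beta$ counts full turns, which $Df$ does not see pointwise and which can accumulate over many scales. For bilipschitz maps, bounds on $\beta$ go back to John [J] and to Astala, Iwaniec, Prause and Saksman [AIPS2]. Inequality (a) is linear in $Df$ and uses only its $L^1$ norm. Its proof uses holomorphic deformations of the Beltrami coefficient, a method I take from [AIPS1, AIPS2].

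## 2. Proof of Theorem 5(a)

We recall some facts from [AIM, Chapter 5]. Let $\mu\in C_c^\infty(\mathbb C)$ with $\sup|\mu|<1$. The equation $g_{\bar z}=\mu g_z$ has a unique *principal solution* $g=z+O(1/z)$. It is a smooth diffeomorphism of $\mathbb C$, and
$$\int|g_z-1|^2=\int|g_{\bar z}|^2,\qquad g_z=e^\tau,\qquad \tau=\mathcal C(I-\mu\mathcal S)^{-1}\mu_z.\tag{3}$$
Here $\mathcal C$ and $\mathcal S$ are the Cauchy and Beurling transforms, and the inverse is a Neumann series in $L^p$ for some $p>2$. Hence, if $\mu$ depends holomorphically on a parameter in the $C^1$ norm, with support in a fixed compact set, then $\tau$ does so in the uniform norm. We put $\arg g_z=\operatorname{Im}\tau$.

**Lemma 6.** *For such $g$ and every bounded measurable set $E$,*
$$\int_E|\arg g_z|\le\tfrac12|E|+3\int_{\mathbb C}(K_g-1).$$

*Proof.* We use Julia's lemma in the following form. Suppose $F$ is holomorphic near the closed right half-plane, $\operatorname{Re}F\ge0$ on that half-plane, $F(0)=0$ and $F'(0)=\kappa>0$. Then
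$$|F(1)|\le\kappa.\tag{4}$$
Indeed, $\Psi(\zeta)=1/F(1/\zeta)$ maps the open half-plane to itself, and $\Psi(\zeta)/\zeta\to1/\kappa$ as $\zeta\to+\infty$. The Herglotz representation gives $\operatorname{Re}\Psi(1)\ge1/\kappa$.

Choose $0\ne k\in C_c^\infty$ with $k\ge|\mu|/(1-|\mu|)=(K_g-1)/2$, and put $\kappa=\int k$. Then $(1+k)|\mu|\le k$. Define
$$\mu_\lambda=\frac{\lambda(1+k)\mu}{1+\lambda k},\qquad \operatorname{Re}\lambda>-\frac1{2\max k}.$$
We have $\mu_0=0$, $\mu_1=\mu$ and $|\mu_\lambda|\le|\lambda k|/|1+\lambda k|<1$. Let $g^\lambda$ and $\tau^\lambda$ be the corresponding objects in (3). With the principal logarithm, set
$$\ell_\lambda=\tau^\lambda-\log(1+\lambda k),\qquad q_\lambda=e^{\ell_\lambda}.$$
Then $g^\lambda_z=(1+\lambda k)q_\lambda$ and $|g^\lambda_{\bar z}|\le|\lambda kq_\lambda|$. By (3),
$$\int|q_\lambda-1+\lambda kq_\lambda|^2\le\int|\lambda kq_\lambda|^2 .$$
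Expanding the square gives
$$\frac12\int|q_\lambda-1|^2+(\operatorname{Re}\lambda)\int k|q_\lambda|^2\le\operatorname{Re}H(\lambda),\qquad H(\lambda):=\lambda\int kq_\lambda.\tag{5}$$

Now let $F(\lambda)=H(\lambda)+\int_E(q_\lambda-1-\ell_\lambda)$. Since
$$\log|q|\le\tfrac12(|q|^2-1)=\operatorname{Re}(q-1)+\tfrac12|q-1|^2,$$
inequality (5) shows that both $H$ and $F$ have nonnegative real part when $\operatorname{Re}\lambda\ge0$. Both equal $\kappa\lambda+O(\lambda^2)$ near $0$, because $\ell_0=0$. By (4), $|H(1)|\le\kappa$ and $|F(1)|\le\kappa$. Using (5) again,
$$\Big|\int_E\ell_1\Big|\le2\kappa+\int_E|q_1-1|\le2\kappa+\tfrac12|E|+\tfrac12\int|q_1-1|^2\le3\kappa+\tfrac12|E|.$$
Apply this to the two subsets of $E$ on which $\operatorname{Im}\ell_1=\arg g_z$ is positive and negative. Then let $\kappa$ decrease to $\frac12\int(K_g-1)$. ∎

Since $K_f=|Df|^2$, we will split $f$ into two factors of distortion $\sqrt{K_f}$.

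By translation and scaling, assume $B$ is the unit disc. Mollifications of $f$ converge in $C^1(\overline{5B})$, and are eventually embeddings of $\overline{5B}$. It therefore suffices to treat a smooth embedding $f$ of $5B$ with $\frac12\le\det Df\le2$. Put $\Lambda=\int_{4B}|Df|\ge1$, and note that $\sqrt{K_f}\le\sqrt2\,|Df|$.

**Step 1: factorisation.** Let $\nu=\mu_{f^{-1}}$. Take a cutoff $0\le\chi\le1$ supported in $4B$ and equal to $1$ on $3B$. Let $h$ be the principal solution with coefficient
$$(\chi\circ f^{-1})\,\frac{\nu}{1+\sqrt{1-|\nu|^2}},$$
extended by zero. Then $K_h\le\sqrt{K_f}\circ f^{-1}$ on $f(4B)$, and $K_h=1$ elsewhere.

At a point of $f(3B)$, let $Df^{-1}=RP$ be the polar decomposition. By the half-angle formula for $\tanh$, $Dh$ is a conformal matrix times $P^{1/2}$. Hence $K_{h\circ f}=\sqrt{K_f}$ on $3B$.

Take a cutoff $0\le\tilde\chi\le1$ supported in $3B$ and equal to $1$ on $2B$. Let $g$ be the principal solution with coefficient $\tilde\chi\,\mu_{h\circ f}$. Then
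$$h\circ f=\phi\circ g\quad\text{on }2B,$$
with $\phi$ holomorphic and injective on $\Omega=g(2B)$. The bounds on $\det Df$ give $\int(K_g-1)+\int(K_h-1)\le C\Lambda$. By Lemma 6 with $E=B$ and $E=f(B)$,
$$\int_B|\arg g_z|+\int_B|\arg h_z|\circ f\le C\Lambda.\tag{6}$$

The chain rule gives
$$(h_z\circ f)\,f_z\,\big(1+(\mu_h\circ f)\,\overline{f_{\bar z}}/f_z\big)=(\phi'\circ g)\,g_z,$$
and the factor in large parentheses has positive real part. So, for a constant $c_0$,
$$\big|\beta-c_0-\arg g_z+(\arg h_z)\circ f-(\arg\phi')\circ g\big|\le\pi/2\quad\text{on }2B.\tag{7}$$

**Step 2: the conformal factor.** Let $a\ne b$ be points of $B$. Let $d$ be the hyperbolic distance (curvature $-1$) from $g(a)$ to $g(b)$ in $\Omega$. Map $\Omega$ conformally onto the strip $\Sigma=\{|\operatorname{Im}w|<\pi/2\}$, sending these two points to $0$ and $d$. Composing with $g$ gives a diffeomorphism $T:2B\to\Sigma$.

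Each vertical cross-section of $\Sigma$ over $(0,d)$ meets $T([a,b])$, where $|T^{-1}|<1$. At the ends of the cross-section, $|T^{-1}|\to2$. So the integral of $|DT^{-1}|$ along it is at least $1$. By Cauchy–Schwarz and a change of variables,
$$\frac d\pi\le\int_\Sigma|DT^{-1}|^2=\int_{2B}K_g\le C\Lambda .$$
Koebe's estimates give $|\phi''/\phi'|\le4/\operatorname{dist}(\cdot,\partial\Omega)\le8\rho_\Omega$, where $\rho_\Omega$ is the hyperbolic density. Hence $|\arg\phi'(g(a))-\arg\phi'(g(b))|\le8d\le C\Lambda$. Together with (6) and (7), this proves (a). ∎

## 3. Proof of Theorem 5(b)

**Lemma 7.** *Let $\gamma:I\to\mathbb C\setminus\{0\}$ be $C^1$ on a compact interval. Suppose $\gamma'=p+q$ almost everywhere, where $p$ takes values in one closed coordinate quadrant. Then the increment of $\arg\gamma$ over $I$ has absolute value at most $4\pi+4\int_I|q|/|\gamma|$.*

*Proof.* After a rotation, the quadrant is the first one. The angle $\vartheta=\arg\gamma$ satisfies $\vartheta'=\operatorname{Im}(e^{-i\vartheta}\gamma')/|\gamma|$. When $\vartheta\in[\pi/2,\pi]+2\pi\mathbb Z$, we have $\operatorname{Im}(e^{-i\vartheta}p)\le0$, so $\vartheta'\le|q|/|\gamma|$. Each upward crossing of one of these intervals thus contributes at least $\pi/2$ to $\int|q|/|\gamma|$. An increment of at least $2\pi(j+1)$ requires $j$ such crossings. For negative increments, use $[-\pi/2,0]+2\pi\mathbb Z$. ∎

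Assume again that $B$ is the unit disc.

**Step 1: the angle of a pair of points.** For $|e|=1$, the nonvanishing quotient $(f(a+re)-f(a))/(re)$ extends continuously to $r=0$, with value $f_z(a)(1+\mu_f(a)\bar e^2)$. At $r=0$, give it the argument lying within $\pi/2$ of $\beta(a)$, and continue this argument in $r$. The result is continuous in $(a,r,e)$. For $r>0$, call it $\theta(a,a+re)$.

The difference $\theta(a,a+re)-\theta(a+re,a)$ is continuous in $r$, lies in $2\pi\mathbb Z$, and tends to $0$ with $r$. So $\theta$ is symmetric, and
$$|\beta(a)-\beta(b)|\le|\theta(a,b)-\beta(a)|+|\theta(b,a)-\beta(b)|.$$
Consequently
$$N\le C\int_B\int_{|e|=1}M(a,e)\,de\,da,\qquad M(a,e):=\sup_{0<r\le2}|\theta(a,a+re)-\beta(a)|.\tag{8}$$

**Step 2: polynomial approximation.** Let $F$ be an extension of $Df|_{4B}$, and $X=\|F\|_{B^s_{1,\infty}(\mathbb R^2)}$. Let $m=\lfloor s\rfloor$. For $0<h\le1$ there is a function $P_h$, equal to a matrix polynomial of degree at most $m$ on each square of the grid of side $h$, with
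$$\|F-P_h\|_{L^1}\le Ch^sX .$$
To see this, cut $F$ smoothly at frequency $1/h$. The high part has $L^1$ norm $O(h^sX)$. The derivatives of order $m+1$ of the low part have $L^1$ norm $O(h^{s-m-1}X)$, and we apply Poincaré's inequality on each square.

Fix an integer $n\ge1$. For $j\ge0$ put $I_j=(2^{-j},2^{1-j}]$ and $h_j=2^{-j/2}/n$. For the curve $\gamma(r)=f(a+re)-f(a)$, choose
$$p(r)=P_{h_j}(a+re)\,e\ \text{ on }I_j\quad(0\le j\le n),\qquad p(r)=Df(a)\,e\ \text{ on }(0,2^{-n}].$$
The segment $a+I_je$ meets $O(1+n2^{-j/2})$ squares of side $h_j$. On each of them, $\operatorname{Re}p$ and $\operatorname{Im}p$ are polynomials of degree at most $m$. So $(0,2]$ splits into $O(n)$ intervals on each of which $p$ stays in a quadrant. Lemma 7 gives
$$M(a,e)\le Cn+4\int_0^2\frac{|\gamma'(r)-p(r)|}{|f(a+re)-f(a)|}\,dr.\tag{9}$$

For $r\in I_j$ and $b=a+re$, the numerator is at most $E_j(a)+E_j(b)$, where $E_j$ is defined as follows.

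* For $j\le n$, $E_j=|F-P_{h_j}|$. Then $\|E_j\|_1\le Cn^{-s}2^{-js/2}X$.
* For $j>n$, $E_j(a)$ is four times the mean of $|F-F(a)|$ over the disc $B(a,2^{2-j})$. The bound on the numerator follows by averaging $|F(a)-F(c)|+|F(c)-F(b)|$ over $c\in B(a,2^{1-j})$. Here $\|E_j\|_1\le C2^{-j\alpha}X$ with $\alpha=\frac12\min(s,1)$.

In total, $\sum_j\|E_j\|_1\le Cn^{-s}X$.

**Step 3: averaging.** The set $f(B(b,r))$ has area $\pi r^2$. By rearrangement, for all $b$ and $r$,
$$\int_{r/2<|a-b|\le r}\frac{da}{|a-b|\,|f(a)-f(b)|}\le\frac2r\int_{f(B(b,r))}\frac{dy}{|y-f(b)|}\le4\pi .$$
The kernel is symmetric in $a$ and $b$, and $dr\,de=db/|a-b|$. Inserting (9) in (8), we obtain
$$N\le Cn+C\sum_j\|E_j\|_1\le C_0\,(n+n^{-s}X)\qquad\text{for every }n\ge1.$$
If $N\ge2C_0$, take $n=\lfloor N/(2C_0)\rfloor$ to get $X\ge cN^{1+s}$. Otherwise the same bound holds because $|Df|\ge1$ implies $X\ge c$. ∎

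## 4. Proof of Theorem 1

**The monotone quantity.** Write $f=\Phi_t$. Let $\beta_t=\arg f_z$ be continuous in time and space, with $\beta_0=0$, and put
$$G(t)=\int\omega_0\,\beta_t.$$
This is the functional that Alazard and Said [AS] introduced on the torus. We derive what we need.

For $u=u_1+iu_2$ we have $u_z=i\omega/2$. Put $\eta=u_{\bar z}\circ f$. By Plancherel, $\|\eta\|_2=\|\omega_0\|_2/2$. The equation $\partial_tf_z=\frac i2\omega_0f_z+\eta\,\overline{f_{\bar z}}$ gives
$$\partial_t\beta_t=\tfrac12\omega_0+\operatorname{Im}\big(\eta\,\overline{f_{\bar z}}/f_z\big).$$
Therefore
$$\|\beta_t\|_2\le t\|\omega_0\|_2,\qquad G'\ge\int\Big(\tfrac14\omega_0^2+|\eta|^2-|\omega_0||\eta||\mu_f|\Big).\tag{10}$$

The integrand is at least $(\frac12|\omega_0|-|\eta|)^2$. It is also at least $\frac14\omega_0^2(1-|\mu_f|^2)=\frac14\omega_0^2|f_z|^{-2}$. Since $(\det Du)\circ f=\frac14\omega_0^2-|\eta|^2$, these two bounds and Cauchy–Schwarz give
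$$G'(t)\ge\frac{\|\det Du(t)\|_1^2}{\|\omega_0\|_2^2},\qquad G'(t)\ge\int\frac{\omega_0^2}{4|D\Phi_t|^2}.\tag{11}$$
The second inequality is essentially the one used in [AS]. The advantage of the first is that it does not deteriorate as $D\Phi_t$ grows.

**A lower bound for the determinant.** Since $\operatorname{div}\operatorname{div}(u\otimes u)=-2\det Du$, every test function $\varphi$ satisfies
$$\int D^2\varphi(u,u)=-2\int\varphi\det Du.\tag{12}$$
Let $m=\|u(t)\|_\infty$. By the uniform $C^{1/2}$ bound, $|u|\ge m/2$ on a disc of radius $cm^2\le1$. Take its centre as the origin, so that $\int_{|x|<1}|u|^2\ge cm^6$.

Let $0\le\chi\le1$ be a cutoff equal to $1$ for $|x|\le1$ and supported in $|x|<2$. For $R\ge1$, take $\varphi=\chi(x/R)\sqrt{1+|x|^2}$. Then $|\varphi|\le CR$ and
$$D^2\varphi\ge\big(c\,\mathbf 1_{|x|<1}-CR^{-1}\mathbf 1_{|x|<2R}\big)I .$$
Also $\int_{|x|<2R}|u|^2\le CR^{2/3}\|u\|_3^2$. So (12) gives
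$$cm^6\le CR\,\|\det Du\|_1+CR^{-1/3}.$$
Choosing $R$ to be a large multiple of $m^{-18}$, we obtain
$$\|\det Du(t)\|_1\ge c\,\|u(t)\|_\infty^{24}.\tag{13}$$

**Proof of (2).** By (11), (13) and Jensen's inequality, condition (1) implies $G(t)\ge\delta't$, with $\delta'=c\delta^{48}$. Test functions of zero integral are dense in $L^2(\mathbb R^2)$. Choose one, $w$, with $\|\omega_0-w\|_2\|\omega_0\|_2\le\delta'/2$, and a disc $B_0$ containing its support. By (10),
$$\frac{\delta't}2\le\int w\beta_t\le\|w\|_\infty\int_{B_0}|\beta_t-(\beta_t)_{B_0}|.$$
Theorem 5 now gives (2) with $B=4B_0$.

**Proof of (c).** If $\|D\Phi_t\|_\infty$ were bounded, the second inequality in (11) would give $G(t)\ge\delta't$ for some $\delta'>0$. The preceding paragraph would then give (2) for all $t$, a contradiction.

**Proof of (a).** Suppose $\omega_0\ge0$. The integrals $\int\omega$ and $\int|x|^2\omega$ are conserved, so a fixed disc, of radius $R$ say, always contains half of the circulation. Stokes' theorem gives $2\pi R\|u\|_\infty\ge\frac12\int\omega_0$.

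Suppose instead that $\omega_0$ is odd in $x_2$ and $x_2\omega_0\ge0$. Both properties persist. The stream function is odd, so $|\psi|\le|x_2|\|u\|_\infty$. Conservation of energy and impulse gives
$$\|u_0\|_2^2=-\int\psi\omega\le\|u\|_\infty\int x_2\,\omega_0 .$$
The opposite signs are treated in the same way.

**Proof of (b).** A radial vorticity is steady, so it satisfies (1). Its flow is $\Phi_t(z)=ze^{it\Omega(|z|)}$, where $\omega_0=2\Omega+r\Omega'$. If $\omega_0\in C_c^\infty$, differentiation and interpolation give $\|D\Phi_t\|_{C^s(B)}\le C(1+t)^{1+s}$ for every $s\ge0$ and every disc $B$. So (2) is optimal.

For Said's norm, let $s>1$ and $\Omega=\chi(r)(r-1)_+^{s+1/2}$, with $\chi$ a cutoff equal to $1$ near $r=1$. Then $\omega_0$ has a singularity $(r-1)_+^{s-1/2}$ along a circle, and $dr_{\omega_0}(\epsilon)\asymp\epsilon^s$ as $\epsilon\to0$. Thus $\|\cdot\|_{\omega_0}$ is equivalent to the $B^s_{2,\infty}$ norm. With $k=s+1$, it suffices to show that
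$$dr_{e^{it\Omega}-1}(1/\lambda)\le C(t/\lambda)^k\qquad(t\ge1,\ \lambda>0).$$

For $\lambda\le t$ this is trivial, since $\Omega$ has compact support. For $\lambda\ge t$, let $\Omega_\lambda$ be the smooth truncation of $\Omega$ at frequency $\lambda$. Then $\|e^{it\Omega}-e^{it\Omega_\lambda}\|_2\le Ct\lambda^{-k}$. For $m=\lfloor k\rfloor+1$, the Gagliardo–Nirenberg inequalities and the bound $\|D\Omega_\lambda\|_\infty\le C$ give
$$\lambda^{-m}\|D^me^{it\Omega_\lambda}\|_2\le C\lambda^{-m}\sum_{l=1}^mt^l\,\|D^{m-l+1}\Omega_\lambda\|_2\le C(t/\lambda)^k .$$
In the last step we used $\|D^j\Omega_\lambda\|_2\le C(1+\lambda^{j-k})$ for $j\ne k$, and $\|D^j\Omega_\lambda\|_2\le C\lambda$ for $j=k$. ∎

## 5. Proof of Theorem 2

We compute the leading high-frequency amplitude of $A=D\Phi_t$. The same amplitude underlies [Sh, S]. The gain comes from estimating it separately at each point of phase space. In this section matrices carry the Hilbert–Schmidt norm.

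**Step 1: choice of frequencies.** Let $s_*=\sup\{s:\omega_0\in H^s\}<\infty$, and fix $0<\gamma<\min(1,s_0-1)$. Choose $\sigma\ge s_0$ and $\rho$ such that $\omega_0\in H^\sigma$ and $s_*<\rho<\sigma+\gamma$.

Let $\Delta_j$, $j\ge0$, be Littlewood–Paley blocks, with $\Delta_j$ supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. Put $d_j=\|\Delta_j\omega_0\|_2$. Then $2^jd_j\to0$, while $2^{\rho j}d_j$ is unbounded.

For large $Q$, let $j$ maximise $d_j\min(2^{\rho j},Q2^j)$. Consecutive weights have ratio between $2$ and $2^\rho$. Hence $d_{j-1}\le2^\rho d_j$, and $d_i\le2^{j-i}d_j$ for $i\ge j$. Letting $Q\to\infty$, we obtain a sequence $j\to\infty$ along which
$$2^{\rho j}d_j\to\infty,\qquad dr_{\omega_0}(2^{1-j})\le Cd_j .$$
Along this sequence put $Z=\Delta_j(A-I)/d_j$ and $w=\Delta_j\omega_0/d_j$. Then
$$\|A(t)-I\|_{\omega_0}\ge c\,\|Z(t)\|_2,\tag{14}$$
with $c$ independent of $t$ and $j$.

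**Step 2: linearisation.** For $F,H\in H^\sigma\subset C^\gamma$,
$$\|\Delta_j(FH)-F\Delta_jH-H\Delta_jF\|_2\le C2^{-j(\sigma+\gamma)}\|F\|_{H^\sigma}\|H\|_{H^\sigma}.\tag{15}$$
To see this, split both factors at frequency $2^{j-4}$. The product of the low parts is annihilated by $\Delta_j$. The high parts are $O(2^{-j\sigma})$ in $L^2$ and $O(2^{-j\gamma})$ in $L^\infty$. The commutator of $\Delta_j$ with a low part has norm $O(2^{-j\gamma})$ on $L^2$. These facts give (15), and its right side is $o(d_j)$.

The columns of $A$ satisfy
$$A_1\wedge A_2=1,\qquad \dot A_1\cdot A_2-\dot A_2\cdot A_1=\omega_0 .$$
Fix $T>1$. We have $\partial_2Z_1=\partial_1Z_2$. By (15), in $L^2$ and uniformly on $[0,T]$,
$$\begin{aligned}&Z_1\wedge A_2+A_1\wedge Z_2=o(1),\quad\text{together with its time derivative},\\ &\dot Z_1\cdot A_2-\dot Z_2\cdot A_1+\dot A_1\cdot Z_2-\dot A_2\cdot Z_1=w+o(1).\end{aligned}\tag{16}$$

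**Step 3: phase space.** Take a Schwartz function $\phi$ with $\|\phi\|_2=1$ and $\hat\phi$ supported in the unit disc. Define
$$\mathcal Th(x,\xi)=\frac{2^{j/2}}{2\pi}\int e^{-ix'\cdot\xi}\,\phi\big(2^{j/2}(x'-x)\big)\,h(x')\,dx' .$$
By Plancherel, $\mathcal T$ is an isometry from $L^2(\mathbb R^2)$ into $L^2(\mathbb R^4)$, and
$$\|\mathcal T(Fh)-F(x)\mathcal Th\|_2\le C2^{-j\gamma/2}\|F\|_{C^\gamma}\|h\|_2,\qquad \|\mathcal T(\partial_lh)-i\xi_l\mathcal Th\|_2\le C2^{j/2}\|h\|_2 .$$
For large $j$, the function $Y=\mathcal TZ$ is supported in $|\xi|\ge2^{j-2}$.

Let $N_j=\sup_{[0,T]}(\|Z\|_2+\|\dot Z\|_2)$, which is finite. Write $\mathcal E$ for any term whose $L^2(\mathbb R^4)$ norm is $o(1)(1+N_j)$ uniformly on $[0,T]$. Put
$$n=\xi/|\xi|,\qquad y=Yn,\qquad v=A(t,x)\,n^\perp .$$
On $[0,T]$, the quantities $|v|$, $|v|^{-1}$ and $|\dot v|$ are bounded.

The identity $\partial_2Z_1=\partial_1Z_2$ gives $Yn^\perp=\mathcal E$ and $\dot Yn^\perp=\mathcal E$. The expressions in (16) are unchanged if the columns are taken in the frame $(n,n^\perp)$. Applying $\mathcal T$ to (16), we get
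$$y\wedge v=\mathcal E,\qquad \partial_t(y\wedge v)=\mathcal E,\qquad \dot y\cdot v-\dot v\cdot y=\mathcal Tw+\mathcal E .$$
Write $y=\kappa v+\tilde\kappa v^\perp$. The first two relations say that $\tilde\kappa$ and $\partial_t\tilde\kappa$ are $\mathcal E$. The third becomes $\dot\kappa|v|^2=\mathcal Tw+\mathcal E$. Since $\kappa(0)=0$,
$$y=\mathcal Tw\;v(t)\,J(t)+\mathcal E,\qquad J(t):=\int_0^t|v(\tau)|^{-2}d\tau,$$
and this also holds after one time derivative. It follows that $N_j\le C_T+o(1)(1+N_j)$, so $N_j$ is bounded. Thus, uniformly on $[0,T]$,
$$\|Z(t)\|_2^2=\int|v|^2J^2\,d\nu_j+o(1),$$
where $d\nu_j=|\mathcal Tw|^2dx\,d\xi$ is a probability measure independent of $t$.

**Step 4: integration in time.** At every $(x,\xi)$,
$$\int_1^T\frac{dt}{|v|^2J^2}=\int_1^T\frac{J'}{J^2}\,dt\le\frac1{J(1)}\le\sup_{0\le t\le1}\|A(t)\|_\infty^2=:C_1 .$$
On $[1,T]$, $|v|J$ is bounded below by a positive constant. Jensen's inequality therefore gives $\int_1^T\|Z(t)\|_2^{-2}dt\le C_1+o(1)$. Use (14), let $j\to\infty$, and then let $T\to\infty$. The last assertion of the theorem follows because $\int^\infty dt/(t\log t)=\infty$. ∎

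## 6. Proof of Theorem 3

Write $B_r=\{|x|<r\}$. By scaling, assume $\operatorname{supp}\omega_0\subset B_1$. Let $\psi=\frac1{2\pi}\log|\cdot|*\omega$, $f=\Phi_t$, $\zeta=f-\mathrm{id}$, and
$$S(a)=\int_0^t\big(\tfrac12x\cdot\nabla\psi-\psi\big)(\tau,\Phi_\tau(a))\,d\tau .$$
Shankar's identity [Sk, AS] takes the form
$$\nabla S=\tfrac12\big(Df^{\mathsf T}f^\perp-a^\perp\big),\qquad \int\omega_0S=t\|u_0\|_2^2.\tag{17}$$
The first formula follows from $\partial_t(f\wedge\partial_if)=\partial_i[(x\cdot\nabla\psi-2\psi)\circ f]$. For the second, $\int\omega\psi=-\|u_0\|_2^2$, and symmetrising the kernel gives $\int\omega\,x\cdot\nabla\psi=\frac1{4\pi}(\int\omega)^2=0$. Note also that $\|\zeta\|_2\le t\|u_0\|_2$.

**The $L^1$ bound.** We may assume $\Lambda=\|D\zeta\|_1<\infty$. Sobolev's inequality gives $\|\zeta\|_2\le C\Lambda$. Let $\rho=2^n$, with $n\ge1$ minimal such that $\rho^2\ge\Lambda$.

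By averaging, there is $r\in(\rho,2\rho)$ with $\int_{\partial B_r}|D\zeta|\le C\rho$ and $\min_{\partial B_r}|\zeta|\le C\rho$. So $|f|\le C\rho$ on $\partial B_r$, and hence on $B_r$, since $f$ is an open map. Thus $f(B_\rho)\subset U:=B_{C\rho}$.

Partition $U$ into the sets
$$E_0=f(B_2),\qquad E_j=f(B_{2^{j+1}}\setminus B_{2^j})\quad(1\le j<n),\qquad E_n=U\setminus f(B_\rho).$$
Let $v_j$ be the Biot–Savart velocity of $\mathbf 1_{E_j}$. Then $\|v_j\|_\infty\le C|E_j|^{1/2}\le C2^j$, and $\sum_jv_j=x^\perp/2$ on $U$.

For $j\ge1$, the set $f(B_{2^j})$ is simply connected and disjoint from $E_j$. So $v_j=\nabla h_j$ there, with $h_j$ harmonic. For $2^{j-1}<r<2^j$, the maximum principle gives
$$\operatorname{osc}_{f(B_1)}h_j\le\operatorname{osc}_{f(\partial B_r)}h_j\le C2^j\int_{\partial B_r}|Df| .$$
Averaging in $r$ and summing in $j$, we get $\sum_{j\ge1}\operatorname{osc}_{B_1}(h_j\circ f)\le C\int_{B_\rho}|Df|$.

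On $B_1$, the gradient of $S-\sum_{j\ge1}h_j\circ f$ equals $Df^{\mathsf T}(v_0\circ f)-a^\perp/2$, which is bounded by $C|Df|$. By Poincaré's inequality,
$$\int_{B_1}|S-S_{B_1}|\le C\int_{B_\rho}|Df|\le C(\Lambda+\rho^2)\le C(\Lambda+1).$$
Since $\int\omega_0=0$, (17) gives $t\le C(\Lambda+1)$. For a smooth radial vortex with compact support and zero integral, $\Lambda\le Ct$, so this rate is optimal.

**The $L^\infty$ bound.** Let $L=\|Df\|_\infty\ge1$ and $b=f(0)$. On $B_1$, the gradient of $S-\frac12b^\perp\cdot f$ is bounded by $L^2$. The impulse $\int\omega_0f=\int x\,\omega$ is conserved. So (17) gives $t\le CL^2+C|b|$.

We have $|\zeta|\ge|b|/2$ on the disc of radius $|b|/(4L)$ about $0$. Hence $|b|^2\le CL\|\zeta\|_2\le CLt$. Therefore $t\le CL^2+C\sqrt{Lt}$, which implies $t\le CL^2$. ∎

## 7. Proof of Theorem 4

Lift $\Phi_t$ to the plane. Formulas (10)–(12) hold with integrals over $\mathbb T^2$. Let $B$ be a disc containing a period cell. Since $\omega_0$ has zero mean, Theorem 5(a) gives
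$$G(t)\le C\int_B|\beta_t-(\beta_t)_B|\le CX(t),\qquad X(t):=\|D\Phi_t\|_{L^1(\mathbb T^2)}.\tag{18}$$

**(a)** Hölder's inequality gives $(\int|\omega_0|^{2/3})^3\le X^2\int\omega_0^2|D\Phi_t|^{-2}$. With (11) and (18), this yields $\int_0^tX^{-2}\le CX(t)$. That is impossible if $X(t)=o(t^{1/3})$.

**(c)** Suppose $\omega_0$ is odd in $x_2$. Then $u_2=0$ on the line $x_2=0$, so $g(x_2)=\int u_2^2\,dx_1$ satisfies $g(0)=g'(0)=0$. By (12), $g''=-2\int\det Du\,dx_1$. Hence
$$\|u_2\|_2^2\le C\|\det Du\|_1.\tag{19}$$
If $\omega_0$ is also odd in $x_1$, the same bound holds for $u_1$. Conservation of energy and (11) then give $G(t)\ge ct$. Now (18) and Theorem 5 give (2).

**(b)** Since $\|D\Phi_t\|_\infty\ge1$, it suffices to exclude a sequence $t_n\to\infty$ with $\|D\Phi_{t_n}\|_\infty=o(t_n)$. Suppose there is one. Call a bounded function of time *negligible* if the mean of its absolute value over $[0,t_n]$ tends to $0$. Positive powers of a nonnegative negligible function are negligible.

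By (11), (18) and (19), $\|\det Du\|_1$ and $\|u_2\|_2$ are negligible. The pressure $p$, normalised to have zero mean, solves $\Delta p=2\det Du$. The right side is bounded in $L^2$, so $\|p\|_\infty$ is negligible by interpolation.

Let $\bar\psi$ be the average of $\psi$ in $x_1$. Then $\|\psi-\bar\psi\|_2\le C\|u_2\|_2$, and $\psi-\bar\psi$ is bounded in $C^{1,1/2}$. So its $C^1$ norm is negligible. Let $U_0$ be the mean of $u_1$ on the invariant line $x_2=0$, which is constant by Kelvin's theorem. It follows that $\sup_{x_1}|u(t,x_1,0)-(U_0,0)|$ is negligible.

A particle on this line therefore has displacement $(U_0t_n,0)+o(t_n)$ at time $t_n$. On the other hand, $\Phi_{t_n}-\mathrm{id}$ is periodic with zero mean, so it is uniformly $o(t_n)$. Hence $U_0=0$.

Finally, let $W=\int_0^{t_n}(\frac12|u|^2-p)(\tau,\Phi_\tau)\,d\tau$. Weber's formula
$$\nabla W=D\Phi_{t_n}^{\mathsf T}\,u(t_n,\Phi_{t_n})-u_0$$
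shows that $W$ has oscillation $o(t_n)$. On the line $x_2=0$ we have $W=o(t_n)$. But $\int W=\frac12t_n\|u_0\|_2^2$, a contradiction. ∎

The shear flow $\omega_0=\sin x_2$ shows that the rate in (b) is optimal.

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[AIPS1] K. Astala, T. Iwaniec, I. Prause, E. Saksman, Burkholder integrals, Morrey's problem and quasiconformal mappings, *J. Amer. Math. Soc.* 25 (2012).

[AIPS2] K. Astala, T. Iwaniec, I. Prause, E. Saksman, Bilipschitz and quasiconformal rotation, stretching and multifractal spectra, *Publ. Math. IHÉS* 121 (2015).

[AS] T. Alazard, A. R. Said, Generic small-scale creation in the two-dimensional Euler equation, arXiv:2603.13079 (2026).

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

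[DEJ] T. D. Drivas, T. M. Elgindi, I.-J. Jeong, Twisting in Hamiltonian flows and perfect fluids, *Invent. Math.* 238 (2024), 331–370.

[J] F. John, Rotation and strain, *Comm. Pure Appl. Math.* 14 (1961).

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[S] A. R. Said, Small scale creation of the Lagrangian flow in 2d perfect fluids, arXiv:2401.06476 (2024).

[Sh] A. Shnirelman, Evolution of singularities, generalized Liapunov function and generalized integral for an ideal incompressible fluid, *Amer. J. Math.* 119 (1997).

[Sk] R. Shankar, Symmetries and conservation laws of the Euler equations in Lagrangian coordinates, *J. Math. Anal. Appl.* 447 (2017).
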